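\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\dip}[1]{(\!(#1)\!)}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Def}{Def}

\begin{document}
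\title[Navier-Stokes on complete surfaces]{Uniqueness and non-uniqueness for the Navier-Stokes equations on complete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Czubak gave a weak formulation of the Navier-Stokes equations that is well posed on the hyperbolic plane. We show that it is well posed on every complete oriented surface of positive injectivity radius, with no assumption on the curvature. It is also well posed on many collapsed surfaces, including all complete simply connected ones with curvature bounded above. However, it is not well posed on every complete surface. On a certain quotient of the hyperbolic plane there are smooth, arbitrarily small data with a continuum of solutions, all satisfying the energy equality.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
In the plane, the motion of a viscous incompressible fluid is described by
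\[
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0 .
\]
Every divergence free $u_0\in L^2(\R^2)$ gives rise to exactly one solution in the Leray-Hopf class $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, see \cite{Lad,Temam}. On a Riemannian surface $M$, the equations proposed by Ebin and Marsden \cite{EM} are
\begin{equation}\tag{N-S$_M$}
\partial_t u+2\Def^*\Def u+\nabla_u u+\nabla p=0,\qquad \dv u=0,
\end{equation}
where $\Def u$ is the symmetric part of $\nabla u$. This article asks for which $M$ the planar theory survives. Throughout, surfaces are smooth, connected, oriented, complete and without boundary, and $K$ is the Gauss curvature.

\subsection{Overview of previous results}
On closed surfaces the theory is classical \cite{Ilin,Taylor}. On the hyperbolic plane, Chan and Czubak \cite{CC10} found infinitely many Leray-Hopf solutions with the same data; see also \cite{KM}. These solutions are time dependent multiples of an $L^2$ harmonic gradient, and compactly supported test fields do not detect them. In \cite{CC13} the same authors enlarged the space of test fields and proved the following.

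\begin{thm}[{\cite[Theorem 1.3]{CC13}}]\label{CC}
On $\mathbb H^2(-a^2)$, test the equation against all divergence free fields in $H^1$. Then every divergence free $u_0\in L^2$ has a unique solution $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$ whose time derivative is square integrable with values in the dual of the test space.
\end{thm}

Pierfelice \cite[Theorem 6.2]{Pie} obtained uniqueness through a condition on the pressure. Her surfaces are simply connected, $K$ is pinched between two negative constants, and two derivatives of $K$ are bounded. Wang and Braunstein \cite{WB} allow any topology. They assume bounded geometry and a negative upper bound on $K$, and take data in the $L^2$ closure of the compactly supported divergence free fields. These are the closest results we know of.

For non-uniqueness of Leray-Hopf solutions in $\R^3$ see \cite{ABC,HWY}. We know of no earlier example on a complete surface in the formulation of \cite{CC13}.

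\subsection{Why the classical proof does not extend}
The proof of Theorem \ref{CC} rests on two inequalities. Korn's inequality bounds $\nabla u$ by $\Def u$, and it is usually derived from a curvature bound. Ladyzhenskaya's inequality $\norm u_4^2\le C\norm u_2\norm u_{H^1}$ bounds the nonlinear term. It fails as soon as $M$ has a cusp, even for divergence free fields. We prove the first inequality without a curvature bound, and we replace the second by an inequality that uses the structure of the nonlinear term.

\subsection{Summary of function spaces}
We write $\ip{\cdot,\cdot}$ for the metric, $(\cdot,\cdot)$ for the $L^2$ product, and
\[
\dip{u,v}=2\int_M\ip{\Def u,\Def v}\,\dd A .
\]
The spaces we use are
\begin{itemize}
\item $H^1=\{u\in L^2:\nabla u\in L^2\}$;
\item $\cV=\{u\in L^2:\dv u=0,\ \Def u\in L^2\}$, with $\norm u_\cV^2=(u,u)+\dip{u,u}$;
\item $\cH$, the closure of $\cV$ in $L^2$, so that $\cV\subset\cH\subset\cV'$;
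\item $\mathbf V$, the closure in $\cV$ of the smooth compactly supported divergence free fields.
\end{itemize}
By the local Korn inequality, $\cV\subset H^1_{loc}$. Let $u^\perp$ be the rotation of $u$ by $\pi/2$, and put $u\wedge v=\ip{u^\perp,v}$. With $\omega=\curl u$ we have
\begin{equation}\label{rot}
\nabla_uu=\omega u^\perp+\tfrac12\nabla\abs u^2 .
\end{equation}
We absorb the gradient in the pressure and set
\[
b(u,v,w)=\int_M(\curl u)\;v\wedge w\,\dd A .
\]

\begin{defn}\label{weak}
A \emph{weak solution} with data $u_0\in\cH$ is a field $u\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$ such that, for every $v\in\cV$, the function $\omega\,u\wedge v$ is integrable on $(0,T)\times M$ and
\begin{equation}\label{weakform}
(u(t),v)+\int_0^t\big[\dip{u,v}+b(u,u,v)\big]\dd t'=(u_0,v)\quad\text{for a.e. }t .
\end{equation}
\end{defn}

On the hyperbolic plane this is the formulation of Theorem \ref{CC}; see Remark \ref{compare}.

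\subsection{Main results}
The \emph{flux} of a smooth field $u$ across a closed curve $\gamma$ is $\int_\gamma\iota_u\dd A$. For $\delta>0$ consider two conditions.
\begin{itemize}
\item[(H1)] No geodesic segment shorter than $\delta$ contains a pair of conjugate points.
\item[(H2)] Every smooth $u\in\cV$ has zero flux across every closed curve of length at most $\delta$.
\end{itemize}

\begin{thm}[Well-posedness]\label{main}
Suppose $M$ satisfies {\rm(H1)} and {\rm(H2)}. For every $u_0\in\cH$ and $T>0$ there is exactly one weak solution. It has the following properties.
\begin{itemize}
\item[a)] $u\in C([0,T];\cH)$, $u(0)=u_0$, and $\partial_tu\in L^2(0,T;\cV')$.
\item[b)] For all $t\in[0,T]$,
\begin{equation}\label{energy}
\norm{u(t)}_2^2+4\int_0^t\norm{\Def u}_2^2\,\dd t'=\norm{u_0}_2^2 .
\end{equation}
\item[c)] If $u'$ is the solution with data $u_0'$, then
\[
\norm{u(t)-u'(t)}_2\le e^{C(1+t)(1+\norm{u_0}_2^2)}\norm{u_0-u_0'}_2,
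\]
where $C$ depends only on $\delta$.
\end{itemize}
\end{thm}

\begin{cor}\label{cases}
The conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{itemize}
\item[i)] $M$ has positive injectivity radius. The curvature is arbitrary.
\item[ii)] $M$ is simply connected and $K$ is bounded above.
\item[iii)] $K\equiv-a^2<0$ and the lengths of the closed geodesics have a positive lower bound. There may be any number of cusps.
\end{itemize}
\end{cor}

The natural next question is whether Theorem \ref{main} holds on every complete surface. It does not, even in constant curvature.

\begin{thm}[Non-uniqueness]\label{nonunique}
There is a complete surface $M$ with $K\equiv-1$ and $\mathbf V=\cV$ that has the following property. For every $\epsilon>0$ there is a smooth $u_0\in\cV$ with $\norm{u_0}_\cV<\epsilon$ that has a continuum of weak solutions on $[0,1]$. Each of them satisfies {\rm a)} and {\rm b)} of Theorem \ref{main}, and
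\[
u\in L^\infty(0,1;H^1\cap L^4),\qquad \omega\in L^\infty(0,1;L^4).
\]
\end{thm}

\begin{remark}
This surface has no conjugate points, so (H2) cannot be removed from Theorem \ref{main}. Since $\mathbf V=\cV$, there are no further test fields to add, and the mechanism is different from those of \cite{CC10} and of Heywood \cite{Hey}. We do not claim that uniqueness fails on every surface violating (H2). We also do not know whether (H1) can be removed when (H2) holds.
\end{remark}

\subsection{Guiding principle}
Both theorems are about flux through thin necks. The following description is only heuristic.

Ladyzhenskaya's proof integrates along two families of lines. We take the streamlines of $u$ as one family and use the stream function in place of the other. This bounds $u$ in $L^4$ away from its short closed streamlines. On those, zero flux produces a cancellation. The constants do not depend on the metric, as is also the case in Wente's inequality \cite{Top}.

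Now suppose a thin neck does carry flux, and let a ring of fluid spin around its narrowest circle. The ring is in unstable equilibrium, because centrifugal force drives it towards either end. If the neck has length $\ell$ and the ring has speed $\lambda$, the growth rate is of order $\lambda$, while the energy is only of order $\lambda^2\ell$. We arrange infinitely many necks so that the flux released in each one tips the ring in the next wider one. The sum of the tipping times is finite, so a disturbance can come in from infinity.

The coupling between vorticity and fluxes on surfaces with handles is known; see for instance \cite{GGK}. Non-uniqueness through a cascade from small scales appears for dyadic models in \cite{FK,Pal}, and for the Navier-Stokes equations with critical data in \cite{CP}. We use no results from these papers.

\subsection{Organization of the article}
Section \ref{FA} contains the two inequalities, and Section \ref{AB} applies them to the operators in the equation. Sections \ref{exist} and \ref{unique} prove Theorem \ref{main} and its corollary. Section \ref{surface} constructs the surface of Theorem \ref{nonunique}, and Section \ref{cascade} proves that theorem. Computations in coordinates are in Appendix \ref{coords}.

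\section{Functional Analysis on $M$}\label{FA}

By completeness there are smooth compactly supported $\eta_j:M\to[0,1]$ with $\eta_j=1$ on the ball $B(o,j)$ and $\abs{\nabla\eta_j}\le 2/j$. Inserting them and letting $j\to\infty$ gives
\begin{equation}\label{parts}
\int_M\ip{z,\nabla g}\,\dd A=0\quad\text{if } z\in\cV,\ \ g\in L^2\cap W^{1,3/2}_{loc},\ \ \ip{z,\nabla g}\in L^1 .
\end{equation}
For compactly supported $z\in H^1$ we have the Bochner identities
\begin{equation}\label{bochner}
\begin{split}
\dip{z,z}&=\norm{\nabla z}_2^2+\norm{\dv z}_2^2-\int_MK\abs z^2\\
&=\norm{\curl z}_2^2+2\norm{\dv z}_2^2-2\int_MK\abs z^2 .
\end{split}
\end{equation}

\subsection{Korn's inequality}
The next proof averages the index form over the unit tangent bundle, an idea that goes back to Berger and Green \cite{Green}.

\begin{lemma}\label{korn}
Assume {\rm(H1)}. Then every $u\in\cV$ satisfies
\[
\norm{\nabla u}_2^2\le2\dip{u,u}+2\pi^2\delta^{-2}\norm u_2^2 .
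\]
Moreover, smooth fields are dense in $\cV$.
\end{lemma}
\begin{proof}
Let $g\in C_c^\infty(M)$, and let $c:[0,\delta]\to M$ be a unit speed geodesic. By (H1) its index form is nonnegative. Hence $J(r)=g(c(r))\sin(\pi r/\delta)$ satisfies
\[
\int_0^\delta K(c(r))J^2\,\dd r\le\int_0^\delta (J')^2\,\dd r .
\]
Integrate over the initial vector $c'(0)$ with respect to the Liouville measure, which the geodesic flow preserves. Over a unit circle in $T_xM$, the mean of $\dd g(\xi)$ is $0$ and the mean of $\dd g(\xi)^2$ is $\frac12\abs{\nabla g}^2$. We obtain
\[
\int_MKg^2\le\frac12\int_M\abs{\nabla g}^2+\frac{\pi^2}{\delta^2}\int_Mg^2 .
\]
This extends to compactly supported $g\in H^1$. Take $z=\eta_ju$ and $g=\abs z$. Since $\abs{\nabla g}\le\abs{\nabla z}$, the first line of \eqref{bochner} gives
\[
\dip{z,z}\ge\tfrac12\norm{\nabla z}_2^2-\pi^2\delta^{-2}\norm z_2^2 .
\]
Letting $j\to\infty$ proves the inequality.

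For the density, note that $\iota_u\dd A$ is a closed current. By de Rham's theorem it equals $\alpha+\dd g$, with $\alpha$ smooth and closed and $g$ a distribution. Since $\dd g\in H^1_{loc}$, we have $g\in H^2_{loc}$. Mollify $g$ using a locally finite partition of unity, as in the Meyers-Serrin theorem. This gives smooth $g_k$ with $\norm{\dd(g_k-g)}_{H^1(M)}\to0$. The fields corresponding to $\alpha+\dd g_k$ are smooth and divergence free, and they converge to $u$.
\end{proof}

\subsection{A substitute for the Ladyzhenskaya inequality}
No curvature or injectivity radius enters the following statement.

\begin{prop}\label{stream}
Let $u,v\in H^1$ be smooth and divergence free, with zero flux across all closed curves of length at most $\delta$. For $z\in H^1$ put
\[
\cN(z)=\int_M\big(\abs u\abs{\nabla z}+\abs z\abs{\nabla u}+\delta^{-1}\abs u\abs z\big)\dd A .
\]
Let $\zeta$ be a smooth function with $\zeta$ and $\nabla\zeta$ bounded. Then, with an absolute constant $C$,
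\begin{align}
\norm{u\wedge\zeta v}_2&\le C\,\cN(\zeta v),\label{wedge}\\
\abs{b(u,u,v)}&\le C\,\cN(u)\norm{\nabla v}_2 .\label{tri}
\end{align}
\end{prop}
\begin{proof}
\step{Step 1: The streamlines.}
On $\Omega=\{u\ne0\}$ let $e=u/\abs u$ and $\dd\mu=\abs u\,\dd A$. The flow $\varphi_r$ of $e$ preserves $\mu$, because $\dv(\abs ue)=0$.

This flow is complete $\mu$-almost everywhere. Indeed, an orbit that ends in finite time converges to a zero of $u$. Its last portion therefore lies on a critical level of a local stream function $\psi$, where $\dd\psi=\iota_u\dd A$. Locally $\dd\mu=\abs{\nabla\psi}\dd A$, so the critical levels form a $\mu$-null set by Sard's theorem and the coarea formula. Countably many local stream functions suffice, and the orbit meets this null set at a rational time. We discard the incomplete orbits.

Let $\Sigma$ be the union of the closed orbits of length at most $\delta/2$. Let $\varrho(x)$ be half the length of the orbit of $x$ if $x\in\Sigma$, and $\delta/4$ otherwise. Define
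\[
\cI g(x)=\int_{-\varrho(x)}^{\varrho(x)}g(\varphi_rx)\,\dd r .
\]
Both $\mu$ and $\varrho$ are invariant, so
\begin{equation}\label{sym}
\int g_1\,\cI g_2\,\dd\mu=\int g_2\,\cI g_1\,\dd\mu\qquad (g_1,g_2\ge0).
\end{equation}
Suppose that $g$ is Lipschitz along orbits, and that either $x\notin\Sigma$ or $g$ vanishes somewhere on the orbit of $x$. Then
\begin{equation}\label{oneD}
\abs{g(x)}\le\cI\big(\abs{\partial_eg}+2\delta^{-1}\abs g\big)(x).
\end{equation}

\step{Step 2: A bound on each streamline.}
We claim that for smooth $z\in H^1$ and every $x$,
\begin{equation}\label{trace}
\cI(\abs u\abs z)(x)\le C\cN(z).
\end{equation}
On $B(x,\delta/2)$ define $\psi$ by integrating $\iota_u\dd A$ along a minimizing geodesic from $x$. Two such geodesics with nearby endpoints, together with a short segment, form a loop of length less than $\delta$. Hence $\psi$ is well defined and smooth, and $\dd\psi=\iota_u\dd A$. In particular $\abs{\nabla\psi}=\abs u$ and $\abs{\Delta\psi}\le\sqrt2\abs{\nabla u}$.

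The arc $\sigma=\{\varphi_rx:\abs r\le\varrho(x)\}$ is traversed once. It lies in $\overline B(x,\delta/4)$, and $\psi=0$ on it. Choose a Lipschitz cutoff $\eta$ with compact support in $B(x,\delta/2)$, equal to $1$ on $\overline B(x,\delta/4)$, with $\abs{\nabla\eta}\le8/\delta$. Integrate $\dv(\eta\abs z\nabla\psi)$ against $\min(1,\psi_+/\epsilon)$. This gives
\[
\frac1\epsilon\int_{\{0<\psi<\epsilon\}}\eta\abs z\abs{\nabla\psi}^2\dd A\le\int\abs{\dv(\eta\abs z\nabla\psi)}\,\dd A\le C\cN(z).
\]
Since $\nabla\psi\neq0$ on $\sigma$, the coarea formula shows that the lower limit of the left side as $\epsilon\to0$ is at least $\int_\sigma\abs u\abs z$. This proves \eqref{trace}.

Combining \eqref{sym} and \eqref{trace}, we see that
\begin{equation}\label{key}
0\le g_1\le\cI g_2,\ \ g_2\ge0\quad\Longrightarrow\quad\int g_1\abs u\abs z\,\dd\mu\le C\cN(z)\int g_2\,\dd\mu .
\end{equation}

\step{Step 3: Proof of \eqref{wedge}.}
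Let $z=\zeta v$ and $f=\ip{z,e^\perp}$, so that $u\wedge z=\abs uf$. The flux of $v$ across an orbit in $\Sigma$ is zero, so $v$ is tangent to that orbit somewhere, and $f$ vanishes there. Since $\abs{\nabla e}\le\abs{\nabla u}/\abs u$, inequality \eqref{oneD} gives $\abs f\le\cI g_2$ with
\[
g_2=\abs{\nabla z}+\abs z\abs{\nabla u}/\abs u+2\delta^{-1}\abs z,\qquad\int g_2\,\dd\mu\le2\cN(z).
\]
By \eqref{key},
\[
\norm{u\wedge z}_2^2=\int f^2\abs u\,\dd\mu\le\int\abs f\abs u\abs z\,\dd\mu\le C\cN(z)^2 .
\]

\step{Step 4: Integration by parts.}
Since $u$ need not belong to $L^4$, we truncate. Let $u_k=\min(1,k/\abs u)u$, so that $\abs{\nabla u_k}\le\min(1,k/\abs u)\abs{\nabla u}$. By \eqref{rot}, almost everywhere on $\{\abs u\le k\}$,
\[
\ip{\nabla_uu_k,v}=\omega\,u\wedge v+\tfrac12\ip{v,\nabla\abs{u_k}^2}.
\]
On $\{\abs u>k\}$ we have $\nabla\abs{u_k}=0$, and $\nabla_uu_k=k\nabla_ue$ is orthogonal to $u$. Hence $\abs{\ip{\nabla_uu_k,v}}\le\abs{\nabla u}\abs{u\wedge v}$ there. This last function is integrable on $M$ by Step 3.

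Apply \eqref{parts} to $z=v$, $g=\abs{u_k}^2$, and to $z=u$, $g=\ip{u_k,v}$. We obtain
\begin{equation}\label{ibp}
b(u,u,v)=\lim_{k\to\infty}\int\ip{\nabla_uu_k,v}\,\dd A=-\lim_{k\to\infty}\int\ip{u_k,\nabla_ev}\,\dd\mu .
\end{equation}

\step{Step 5: Cancellation on short streamlines.}
Let $\gamma\subset\Sigma$ be an orbit of length $l$, and put $V=\int_\gamma\abs{\nabla u}$. Parametrize $\gamma$ by $[0,l]$, starting at a point where $v$ is tangent to it. At that point $v=cu_k$ for some $c\in\R$.

In a parallel orthonormal frame along $[0,l]$, the fields $u_k$ and $v$ become $\R^2$-valued functions $\mathbf u$ and $\mathbf v$. We have $\abs{\mathbf u(0)}=\abs{\mathbf u(l)}$, and $\mathbf v=c\mathbf u$ at both endpoints. So $\mathbf m=\frac12(\mathbf u(0)+\mathbf u(l))$ is orthogonal to $\mathbf v(l)-\mathbf v(0)$. Also $\abs{\mathbf u-\mathbf m}\le V/2$. Therefore
\[
\Big|\int_\gamma\ip{u_k,\nabla_ev}\Big|=\Big|\int_0^l(\mathbf u-\mathbf m)\cdot\mathbf v'\,\dd r\Big|\le\frac V2\int_\gamma\abs{\nabla v}.
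\]

Define $g_1=\min(\abs u,2V)$ on each such orbit, and $g_1=\abs u$ off $\Sigma$. We claim that
\[
\Big|\int_\gamma\ip{u_k,\nabla_ev}\Big|\le\int_\gamma g_1\abs{\nabla v}.
\]
If $V\le\min_\gamma\abs u$, this follows from the previous display. Otherwise $\abs u\le2V$ on $\gamma$, so $g_1=\abs u$ and the claim is trivial.

By invariance of $\mu$, an integral over $\Sigma$ is unchanged when the integrand is replaced by its orbit averages. Hence \eqref{ibp} gives
\[
\abs{b(u,u,v)}\le\int g_1\abs{\nabla v}\,\dd\mu\le\norm{\nabla v}_2\Big(\int g_1\abs u^2\dd\mu\Big)^{1/2},
\]
where we used the Cauchy-Schwarz inequality and $g_1\le\abs u$. Finally $g_1\le2\cI(\abs{\nabla u}+\delta^{-1}\abs u)$, by definition on $\Sigma$ and by \eqref{oneD} off $\Sigma$. Now \eqref{key} with $z=u$ proves \eqref{tri}.
\end{proof}

\section{Operators $A$ and $B$}\label{AB}
In this section and the next two we assume (H1) and (H2), and $C$ depends only on $\delta$. Define $Au,Bu\in\cV'$ by
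\[
Au(v)=\dip{u,v},\qquad Bu(v)=b(u,u,v).
\]
Clearly $\norm{Au}_{\cV'}\le\norm u_\cV$.

\begin{lemma}[Properties of $b$ and $B$]\label{Blemma}
The form $b$ is bounded on $\cV\times\cV\times\cV$ and antisymmetric in its last two arguments. For $u,v\in\cV$ and $\zeta$ as in Proposition \ref{stream},
\begin{align}
\norm{u\wedge\zeta v}_2&\le C\norm u_\cV\norm{\zeta v}_{H^1},\label{B1}\\
\norm{Bu}_{\cV'}&\le C\norm u_2\norm u_\cV .\label{B2}
\end{align}
\end{lemma}
\begin{proof}
For smooth fields, both bounds follow from Proposition \ref{stream} and Lemma \ref{korn}. Density and Fatou's lemma extend \eqref{B1} to $\cV$. With $\zeta=1$ this shows that the integral defining $b$ converges absolutely and that $b$ is bounded. Then \eqref{B2} extends by continuity. Antisymmetry holds pointwise.
\end{proof}

We will use the following standard fact \cite[Chapter III, Lemma 1.2]{Temam}. If $u\in L^2(0,T;\cV)$ and $\partial_tu\in L^2(0,T;\cV')$, then
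\begin{equation}\label{lions}
u\in C([0,T];\cH)\quad\text{and}\quad\frac{\dd}{\dd t}\norm u_2^2=2\,\partial_tu(u).
\end{equation}

\begin{remark}\label{compare}
If $u,v\in \cV\cap H^1\cap L^4$, then \eqref{rot} and \eqref{parts} give $b(u,u,v)=\int\ip{\nabla_uu,v}$. On the hyperbolic plane $\cV\subset L^4$, so $B$ is the operator of \cite{CC13}. By \cite[Theorem 1.9]{CC13}, our $\cV$ and $\cH$ are the spaces called $\mathbf V\oplus\mathbb F$ and $\mathbf H\oplus\mathbb F$ there. Thus Theorem \ref{main} contains Theorem \ref{CC}.

Whenever $K$ is bounded below, $\cH$ consists of all divergence free $L^2$ fields. Indeed, the Hodge heat flow approximates such a field by divergence free fields with curl in $L^2$, and these lie in $\cV$ by \eqref{bochner}.
\end{remark}

\section{Existence}\label{exist}
We use the Faedo-Galerkin method, as in \cite{Temam,CC13}. Only the treatment of the nonlinear term differs.

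\step{Step 1: Approximate solutions.}
Choose $w_1,w_2,\dots\in\cV$, orthonormal in $L^2$, with span dense in $\cV$. Let $u_m(t)$ be the curve in the span of $w_1,\dots,w_m$ that solves
\[
(\partial_tu_m,w_j)+\dip{u_m,w_j}+b(u_m,u_m,w_j)=0,\qquad(u_m(0),w_j)=(u_0,w_j)
\]
for $j\le m$. Since $b(u_m,u_m,u_m)=0$, it satisfies the energy equality. So it exists for all time, and the sequence is bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$.

By \eqref{B2}, for fixed $j$ the derivatives of $(u_m,w_j)$ are bounded in $L^2(0,T)$. After passing to a subsequence, $u_m\rightharpoonup u$ in $L^2(0,T;\cV)$ and weak-$*$ in $L^\infty(0,T;\cH)$, and each $(u_m,w_j)$ converges uniformly to $(u,w_j)$.

\step{Step 2: Local strong convergence.}
Let $D\subset M$ be compact and $\epsilon>0$. There is an integer $J$ such that
\[
\norm z_{L^4(D)}^2\le\epsilon\norm z_\cV^2+J\sum_{j\le J}(z,w_j)^2\qquad(z\in\cV).
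\]
Otherwise some sequence would converge weakly to $0$ in $\cV$ while having norm $1$ in $L^4(D)$, contrary to Rellich's theorem. Applying this inequality to $u_m-u$ shows that $u_m\to u$ in $L^2(0,T;L^4(D))$.

\step{Step 3: The nonlinear term.}
Fix $v\in\cV$ and split it as $\eta_jv+(1-\eta_j)v$. By Step 2, $(u_m-u)\wedge\eta_jv\to0$ in $L^2((0,T)\times M)$ for each $j$. By \eqref{B1}, the norm of $(u_m-u)\wedge(1-\eta_j)v$ in that space is at most a fixed multiple of $\norm{(1-\eta_j)v}_{H^1}$, which tends to $0$ as $j\to\infty$.

Hence $u_m\wedge v\to u\wedge v$ strongly in $L^2((0,T)\times M)$, while $\curl u_m\rightharpoonup\omega$ weakly. We obtain \eqref{weakform} for $v=w_j$, and then for all $v\in\cV$ by Lemma \ref{Blemma}.

\section{Uniqueness}\label{unique}
\begin{proof}[End of the proof of Theorem \ref{main}]
Let $u$ be any weak solution. By \eqref{B2}, $\partial_tu=-Au-Bu\in L^2(0,T;\cV')$. Thus \eqref{lions} and $b(u,u,u)=0$ give a) and b).

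Let $u'$ be another weak solution, and put $w=u'-u$. Antisymmetry gives $b(u',u',w)=b(u',u,w)$, so
\[
b(u',u',w)-b(u,u,w)=b(w,u,w)=-b(w,w,u).
\]
By \eqref{lions} and \eqref{B2},
\[
\frac12\frac{\dd}{\dd t}\norm w_2^2+\dip{w,w}\le C\norm w_2\norm w_\cV\norm u_\cV\le\frac12\norm w_\cV^2+C\norm u_\cV^2\norm w_2^2 .
\]
By \eqref{energy}, $\int_0^t\norm u_\cV^2\le(1+t)\norm{u_0}_2^2$. Gronwall's inequality now gives c), and with it uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
In case i), let $\delta$ be at most the injectivity radius. Then (H1) holds, and closed curves of length at most $\delta$ are contractible. In case ii), (H1) follows from Sturm comparison, and all fluxes vanish.

In case iii) there are no conjugate points. Take $\delta$ smaller than the length of every closed geodesic. A closed curve of length at most $\delta$ is then contractible or freely homotopic into a cusp. Let $\Phi$ be the flux of $u$ across the horocycles of a cusp. The horocycle at depth $r$ has length $ce^{-ar}$, so
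\[
\norm u_2^2\ge c^{-1}\Phi^2\int_0^\infty e^{ar}\dd r .
\]
This forces $\Phi=0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} is unchanged if $\cV$ is replaced by a closed subspace, such as $\mathbf V$, and $\cH$ by the $L^2$ closure of that subspace. If also $K\le-a^2$, then \eqref{bochner} gives $\dip{u,u}\ge2a^2\norm u_2^2$, so $\norm{u(t)}_2\le e^{-2a^2t}\norm{u_0}_2$. This rate is attained on the hyperbolic plane \cite[Corollary 1.6]{CC13}.
\end{remark}

\section{A hyperbolic surface with thin necks}\label{surface}
Fix a large number $\Lambda$, and set
\[
\lambda_n=\Lambda^n,\qquad\ell_n=\lambda_n^{-12},\qquad q=\Lambda^{-12}=\ell_{n+1}/\ell_n .
\]
From now on $C$ and the constants in $O(\cdot)$ are absolute. In particular they do not depend on $\Lambda$, which we enlarge finitely many times below.

\subsection{The surface}
We use standard facts about hyperbolic pairs of pants \cite[Chapters 3 and 4]{Buser}. For $n\ge1$ take two pairs of pants $P_n^+$ and $P_n^-$. The boundary geodesics of $P_n^\pm$ are called $\gamma_n^\pm$, $\beta_n$ and $\gamma_{n+1}^\pm$, and have lengths $\ell_n$, $\ell_n$ and $\ell_{n+1}$. Glue geodesics with the same name, with any twists. Close off each of $\gamma_1^\pm$ by a one-holed torus, made from a pair of pants whose other two boundary lengths are $1$. The result $M$ looks like an infinite ladder with rungs $\beta_n$.

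Let $M_N$ be the closed surface obtained by keeping only the pants with $n\le N$ and closing off $\gamma_{N+1}^\pm$ in the same way. We call $\gamma_n^\pm$ and $\beta_n$ the \emph{cuffs of level $n$}.

By the collar lemma, the cuffs have disjoint neighborhoods $\{\abs s<3/2\}$ in which the metric is
\[
\frac{\dd s^2}h+h\,\dd\theta^2,\qquad h=s^2+\ell^2,\qquad\theta\in\R/\mathbb Z,\qquad\dd A=\dd s\,\dd\theta .
\]
Here $\ell$ is the length of the cuff, and $s=\ell\sinh r$, where $r$ is the signed distance to it. We call $\cC=\{\abs s<1\}$ the \emph{collar}. A path leaving every compact set crosses infinitely many collars, so $M$ is complete.

Removing the sets $\{\abs s<1/2\}$ leaves the \emph{thick pieces}. As cuff lengths tend to $0$, these pieces converge smoothly, together with the coordinates $(s,\theta)$, to truncated surfaces with cusps. So they form a precompact family. In particular the embedding $H^1\subset L^4$ holds on them with a uniform constant.

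\subsection{Flow in a collar}
Write a divergence free field in a collar as $u=u_1e_1+u_2e_2$, where $e_1=h^{1/2}\partial_s$ and $e_2=h^{-1/2}\partial_\theta$. Its flux and circulation are
\[
\Phi=\int h^{1/2}u_1\,\dd\theta,\qquad L(s)=\int h^{1/2}u_2\,\dd\theta .
\]
The flux does not depend on $s$. We decompose
\[
u=h^{-1/2}(\Phi e_1+Le_2)+\tilde u,
\]
so that the components of $\tilde u$ have mean zero in $\theta$. We also put
\[
F=\int_{-1}^1\frac{sL^2}{h^2}\,\dd s,\qquad\Theta(s)=h\int\tilde u_1\tilde u_2\,\dd\theta .
\]
The quantity $F$ is the centrifugal force along the collar. The next lemma is proved in Appendix \ref{coords}.

\begin{lemma}\label{collar}
The field $\partial_s$ is divergence free and curl free, with $\abs{\partial_s}^2+\abs{\nabla\partial_s}^2\le3/h$. For smooth divergence free $u$ we have $\partial_sL=\int\omega\,\dd\theta$ and
\begin{gather}
\Phi^2\le C\ell\norm u_{L^2(\cC)}^2,\qquad\int_{-1}^1L^2\dd s\le C\norm u_{L^2(\cC)}^2,\label{c0}\\
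\int_\cC\ip{u,\partial_s}\,\dd A=\pi\Phi/\ell+O(\abs\Phi),\label{c1}\\
\int_\cC\ip{\nabla_u\partial_s,u}\,\dd A=F+O\big(\norm{\nabla u}_{L^2(\cC)}^2\big),\label{c2}\\
\int_{-1}^1\frac{\Theta^2}{h^3}\,\dd s\le\int_\cC\frac{\abs{\tilde u}^4}h\,\dd A\le C\norm{\nabla u}_{L^2(\cC)}^4 .\label{c3}
\end{gather}
If $u$ is a smooth solution of {\rm(N-S$_{M_N}$)}, then
\begin{equation}\label{Leq}
\partial_tL+\Phi\,\partial_sL-h\,\partial_s^2L+2L=-\partial_s\Theta .
\end{equation}
\end{lemma}

\subsection{Loops}
Let $s$ increase into $P_n^+$ across $\gamma_n^+$, into $P_n^-$ across $\beta_n$, and out of $P_n^-$ across $\gamma_n^-$. By the divergence theorem, a divergence free field has the same flux $\Phi_n$ across $\gamma_n^+$ and $\gamma_n^-$, and its flux across $\beta_n$ is $\Phi_n-\Phi_{n+1}$. Also $\Phi_1=0$, and on $M_N$ we have $\Phi_{N+1}=0$.

For $n\ge2$ we define a smooth divergence free field $X_n$ supported in the four pants $P_{n-1}^\pm$, $P_n^\pm$. It equals $\partial_s$ in the collars of $\gamma_n^+$, $\beta_n$ and $\gamma_n^-$. It equals $-\partial_s$ in the collar of $\beta_{n-1}$, and it vanishes in the other collars. In each of the four pants, unit flux enters through one cuff and leaves through another. So the closed form $\iota_{X_n}\dd A$ extends across the thick pieces. By precompactness we can choose the extension with $\abs{X_n}+\abs{\nabla X_n}\le C$ on the thick pieces. For $n\le N$ we regard $X_n$ also as a field on $M_N$.

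\begin{lemma}\label{dense}
On $M$ we have $\mathbf V=\cV$.
\end{lemma}
\begin{proof}
By Lemma \ref{korn}, it suffices to approximate a smooth $v\in\cV$. We have $\norm{X_n}_{H^1}^2\le C/\ell_n$, and $\Phi_n^2/\ell_n\to0$ by \eqref{c0}. Hence $v_n=v-\Phi_nX_n$ tends to $v$ in $H^1$, and it has no flux across $\gamma_n^\pm$.

The two annuli $\{1/2<s<1\}$ in the collars of $\gamma_n^\pm$ have uniformly controlled geometry. On each of them $v_n$ has a stream function of mean zero, whose $H^2$ norm is bounded by $C$ times the $H^1$ norm of $v_n$ on that annulus. Cut off these stream functions, and extend by zero to the unbounded side. The result is smooth, compactly supported and divergence free. Its $H^1$ distance from $v_n$ is at most $C$ times the $H^1$ norm of $v_n$ on the annuli and beyond, which tends to $0$.
\end{proof}

The fluxes will be determined by the following matrix. For a sequence $(a_n)_{2\le n\le N}$, with $a_1=a_{N+1}=0$, put
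\[
(\mathsf Ma)_n=(3+q)a_n-qa_{n+1}-a_{n-1}.
\]

\begin{lemma}\label{matrix}
The inverse $G=\mathsf M^{-1}$ has nonnegative entries, and
\[
\sum_mG_{nm}\le\frac12,\qquad G_{nn}\ge\frac14,\qquad G_{n,n+1}\ge\frac q{16},\qquad G_{nm}\le q^{m-n}\ \ (m\ge n).
\]
\end{lemma}
\begin{proof}
The off-diagonal entries of $\mathsf M$ are nonpositive and its row sums are at least $2$. The discrete maximum principle gives $G\ge0$ and the first bound. From $\mathsf MG=I$ we get $(3+q)G_{nn}\ge1$ and $(3+q)G_{n,n+1}\ge qG_{n+1,n+1}$. Finally, for fixed $m$ the sequence $z_n=\min(1,q^{m-n})$ satisfies $\mathsf Mz\ge0$ and $(\mathsf Mz)_m\ge1$, so $G_{nm}\le z_n$.
\end{proof}

\section{Non-uniqueness}\label{cascade}

\step{Step 1: Selection of the initial data.}
Fix an even $\phi\in C_c^\infty(\R)$, supported in $[-\frac12,\frac12]$ and strictly decreasing on $[0,\frac12]$. For $\abs y\le1$ define, in the collar of $\gamma_n^+$,
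\[
U_n^y=\lambda_n\ell_n\,\phi(s/\ell_n-y)\,h^{-1}\partial_\theta .
\]
This field is divergence free and compactly supported, with flux $0$ and circulation $\lambda_n\ell_n\phi(s/\ell_n-y)$. It satisfies
\[
\norm{U_n^y}_2^2+\norm{\curl U_n^y}_2^2\le C\lambda_n^2\ell_n,\qquad\norm{\curl U_n^y}_4^4\le C\lambda_n^4\ell_n .
\]
Take $n_0\ge80$ and put
\[
u_0=\sum_{n\ge n_0}U_n^0 .
\]
This is a smooth element of $\cV(M)$, and $\norm{u_0}_\cV<\epsilon$ if $n_0$ is large.

For $N>n_0$ and $\abs y\le1$, consider on $M_N$ the data
\[
\sum_{n_0\le n<N}U_n^0+U_N^y .
\]
Since $M_N$ is closed, these data have a global smooth solution $u=u^{N,y}$ \cite[Chapter 17]{Taylor}. In Steps 2 to 6 we study this solution for $0\le t\le1$, with constants independent of $N$, $n_0$ and $y$. We call the cuffs $\gamma_n^+$ with $n_0\le n\le N$ \emph{active}, and all other cuffs \emph{passive}.

Because $K=-1$, the vorticity solves $\partial_t\omega+\ip{u,\nabla\omega}=\Delta\omega-2\omega$. So its $L^2$ and $L^4$ norms do not increase. With \eqref{energy} and \eqref{bochner} this gives
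\begin{equation}\label{global}
\norm{u(t)}_{H^1}+\norm{\omega(t)}_4\le C .
\end{equation}
Also by \eqref{bochner}, every smooth divergence free $v$ satisfies
\begin{equation}\label{test}
\frac{\dd}{\dd t}(u,v)+\int\omega\curl v\,\dd A+2(u,v)=\int\ip{\nabla_uv,u}\,\dd A .
\end{equation}

For $2\le n\le N$ define
\[
a_n=\Phi_n/\ell_n,\qquad\Gamma_n=(u,X_n).
\]
Then $\Gamma_n(0)=0$. By \eqref{c0}, \eqref{c1} and \eqref{global},
\[
\Gamma_n=\pi\Big(\frac{2\Phi_n}{\ell_n}+\frac{\Phi_n-\Phi_{n+1}}{\ell_n}-\frac{\Phi_{n-1}-\Phi_n}{\ell_{n-1}}\Big)+O(1)=\pi(\mathsf Ma)_n+O(1).
\]
Hence, by Lemma \ref{matrix},
\begin{equation}\label{aeq}
a_n=\frac1\pi\sum_mG_{nm}\Gamma_m+O(1).
\end{equation}
Taking $v=X_n$ in \eqref{test} and using \eqref{c2}, we get
\begin{equation}\label{Geq0}
\Gamma_n'+2\Gamma_n=F_{\gamma_n^+}+F_{\beta_n}+F_{\gamma_n^-}-F_{\beta_{n-1}}+O(1),
\end{equation}
where the subscript on $F$ names the collar.

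\step{Step 2: A weighted estimate in a collar.}
Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. In a collar whose cuff has length $\ell$, put
\[
W_0=(s^2+\ell^{3/2})^{-2},\qquad W=\chi^2W_0 .
\]
Then $W\le\ell^{-3}$ and $W_0\le h^{-2}$. Since $s^4\le h^{3/2}$ and $\ell^3\le h^{3/2}$, we also have
\begin{equation}\label{weight}
\abs s\,h^{-2}\le h^{-3/2}\le4W\qquad\text{for }\abs s\le\tfrac12 .
\end{equation}

\begin{lemma}\label{weighted}
Suppose $\abs\Phi\le\ell^{3/4}$ on $[0,t]$, where $t\le1$. Let $Z$ be a smooth solution of
\[
\partial_tZ+\Phi\,\partial_sZ-h\,\partial_s^2Z+2Z=S-\partial_s\Theta
\]
with $\int_{-1}^1Z^2\dd s\le C$ on $[0,t]$. Then
\[
\int WZ(t)^2\dd s\le C\Big(1+\int WZ(0)^2\dd s+\int_0^t\!\!\int WS^2\,\dd s\,\dd t'\Big).
\]
\end{lemma}
\begin{proof}
Multiplying by $WZ$ and integrating by parts gives
\begin{align*}
\frac12\frac{\dd}{\dd t}\int WZ^2+\int hW(\partial_sZ)^2
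&=\int\Big(\frac12\Phi W'+\frac12(hW)''-2W\Big)Z^2\\
&\quad+\int\Theta\,\partial_s(WZ)+\int WSZ .
\end{align*}
Each of the first two derivatives of $W_0$ costs a factor $C(s^2+\ell^{3/2})^{-1/2}$. Both $\Phi^2$ and $h$ are at most $s^2+\ell^{3/2}$. Therefore
\[
\abs{\Phi W'}+\abs{(hW)''}\le CW+C,\qquad h^{1/2}\abs{W'}\le C\chi W_0,
\]
where the additive constant accounts for the derivatives of $\chi$. The second bound and $W_0\le h^{-2}$ give
\[
\abs{\Theta\,\partial_s(WZ)}\le\abs\Theta h^{-3/2}\big((hW)^{1/2}\abs{\partial_sZ}+CW^{1/2}\abs Z\big).
\]
By \eqref{c3} and \eqref{global}, $\int\Theta^2h^{-3}\le C$. Absorbing the term containing $\partial_sZ$, we arrive at
\[
\frac{\dd}{\dd t}\int WZ^2\le C\int WZ^2+C+\int WS^2 .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\step{Step 3: A priori estimates.}
All fluxes vanish at $t=0$. Let $[0,t_*]$ be the largest subinterval of $[0,1]$ on which $\abs\Phi\le\ell^{3/4}$ in every collar. We work on this interval and show that $t_*=1$.

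Apply Lemma \ref{weighted} to $Z=L$ and $S=0$, using \eqref{Leq} and \eqref{c0}. Initially $\int WL^2\le C\lambda_n^2$ in an active collar of level $n$, and $L=0$ in a passive one. The part of $F$ coming from $\abs s\ge\frac12$ is bounded by \eqref{c0}. So \eqref{weight} gives
\begin{equation}\label{Fbound}
\abs F+\int WL^2\dd s\le
\begin{cases}C\lambda_n^2&\text{in an active collar of level }n,\\ C&\text{in a passive collar.}\end{cases}
\end{equation}
Write $F_n=F_{\gamma_n^+}$. Then \eqref{Geq0} becomes
\begin{equation}\label{Geq}
\Gamma_n'+2\Gamma_n=F_n+O(1).
\end{equation}
Since $\sum_{m>n}q^{m-n}\lambda_m^2\le Cq\Lambda^2\lambda_n^2$, Lemma \ref{matrix} and \eqref{aeq} yield
\begin{equation}\label{crude}
\abs{\Gamma_n}\le C\lambda_n^2t,\qquad\abs{a_n}\le C(1+\lambda_n^2t).
\end{equation}
Thus the flux in every collar of level $n$ satisfies
\begin{equation}\label{fluxbound}
\abs\Phi\le C\lambda_n^2\ell_n=C\lambda_n^{-1}\ell_n^{3/4}.
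\end{equation}
For large $\Lambda$ this is at most $\frac12\ell_n^{3/4}$. By continuity $t_*=1$, and the estimates of this step hold on $[0,1]$.

Next we show that
\begin{equation}\label{L4}
\norm{u(t)}_4\le C .
\end{equation}
The thick pieces contribute at most $C\norm u_{H^1}^4$ to $\int\abs u^4$. In a collar of level $n$, \eqref{Fbound} gives a point $s_0$ with $\abs{s_0}\le\ell_n$ and $\abs{L(s_0)}\le C\lambda_n\ell_n$. Since $(s-s_0)^2\le2h$, Hardy's inequality gives
\[
\int_{-1}^1\frac{\abs{L-L(s_0)}^4}{h^2}\dd s\le C\int_{-1}^1\abs{\partial_sL}^4\dd s\le C\norm\omega_{L^4(\cC)}^4 .
\]
Using $\int h^{-2}\dd s\le C\ell_n^{-3}$, \eqref{fluxbound} and \eqref{c3}, we find
\[
\int_\cC\abs u^4\dd A\le C\big(\lambda_n^8\ell_n+\norm\omega_{L^4(\cC)}^4+\norm{\nabla u}_{L^2(\cC)}^4\big).
\]
Since $\lambda_n^8\ell_n=\lambda_n^{-4}$, summing over the collars proves \eqref{L4}.

\step{Step 4: The force in an active collar.}
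For $n_0\le n\le N$ define the position of the $n$th ring by
\[
y_n'=a_n,\qquad y_n(0)=0\ \ (n<N),\qquad y_N(0)=y .
\]
Put
\[
\cF(x)=\int_\R\frac z{(1+z^2)^2}\,\phi(z-x)^2\,\dd z .
\]
The function $\cF$ is odd, smooth and globally Lipschitz. It is positive for $x>0$, because $\phi(z-x)\ge\phi(z+x)\ge0$ for $z>0$, with strict first inequality near $z=x$. Moreover
\[
\cF'(0)=\int\frac{1-3z^2}{(1+z^2)^3}\,\phi(z)^2\,\dd z>0 .
\]
So there is $c_1\in(0,1]$ with $\cF(x)\ge c_1x$ on $[0,2]$. We claim that
\begin{equation}\label{force}
\abs{F_n-\lambda_n^2\cF(y_n)}\le C(1+\lambda_nt)^5\lambda_n^{3/2}.
\end{equation}

Drop the index $n$ on $\lambda$ and $\ell$, and let $L^*=\lambda\ell\,\phi(s/\ell-y_n(t))$. Then
\[
\partial_tL^*+\Phi\,\partial_sL^*=0,\qquad\int_\R(L^*)^2\dd s\le C\lambda^2\ell^3,\qquad\int_\R\frac{s(L^*)^2}{h^2}\dd s=\lambda^2\cF(y_n).
\]
Lemma \ref{weighted} applies to $Z=L-L^*$, with $Z(0)=0$ and $S=h\,\partial_s^2L^*-2L^*$. The source $S$ is supported in an interval of length $\ell$, where $\abs S\le C\lambda\ell(1+y_n^2)$. By \eqref{crude}, $\abs{y_n}\le C(1+\lambda t)^2$. Therefore
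\[
\int WZ^2\dd s\le C\big(1+\lambda^2t(1+\lambda t)^8\big)\le C\lambda(1+\lambda t)^9 .
\]
The region $\abs s\ge\frac12$ contributes $O(1)$ to $F_n-\lambda^2\cF(y_n)$. By \eqref{weight} and \eqref{Fbound}, the region $\abs s\le\frac12$ contributes at most
\[
C\int W\abs Z\,\abs{L+L^*}\,\dd s\le C\lambda\Big(\int WZ^2\dd s\Big)^{1/2}.
\]
This proves \eqref{force}.

\step{Step 5: The equations of one ring.}
Set
\[
R=\Lambda^{1/4},\qquad t_n=R/\lambda_n .
\]
Fix $n$ with $n_0\le n\le N$. Use the time $\tau=\lambda_nt$ and the unknowns $x=y_n$ and $p=\Gamma_n/\lambda_n$. The times $t_{n+1}$, $t_n$, $t_{n-1}$ correspond to $\tau=R/\Lambda$, $R$, $R\Lambda$. On $[0,R\Lambda]$, equations \eqref{aeq}, \eqref{Geq} and \eqref{force} give
\begin{equation}\label{ode}
\dot x=\kappa p+\xi,\qquad\dot p=\cF(x)+\varepsilon,
\end{equation}
where
\[
\kappa=\frac{G_{nn}}\pi\in\Big[\frac1{4\pi},\frac1{2\pi}\Big],\qquad\xi=\frac1{\pi\lambda_n}\sum_{m\ne n}G_{nm}\Gamma_m+O(\lambda_n^{-1}).
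\]
By \eqref{crude} and $\lambda_n\ge\Lambda^{80}$, on this interval
\begin{equation}\label{errors}
\abs\varepsilon\le C(R\Lambda)^5\lambda_n^{-1/2}\le q^2,\qquad\abs\xi\le C\tau(\Lambda^{-2}+q\Lambda^2)+C\lambda_n^{-1}\le CR/\Lambda .
\end{equation}

For $n<N$ we need the sharper statement
\begin{equation}\label{signal}
\xi=\frac{G_{n,n+1}}{\pi\lambda_n}\,\Gamma_{n+1}+O(q)\qquad\text{on }[0,R].
\end{equation}
By \eqref{crude}, the levels $m\ge n+2$ contribute at most $Cq^2\Lambda^4R\le q$ to $\xi$. For the lower levels, let
\[
D=\max_{m<n}\ \max_{0\le t\le t_n}\abs{\Gamma_m(t)} .
\]
Let $m<n$ and $t\le t_n$. By \eqref{aeq} and \eqref{crude},
\[
\abs{a_m}\le D+Ct_n\sum_{k\ge n}q^{k-m}\lambda_k^2+C\le D+CqR\lambda_n .
\]
If $\gamma_m^+$ is passive, then $\abs{F_m}\le C$. If it is active, then $y_m(0)=0$ and $\lambda_mt\le1$, so \eqref{force} gives
\[
\abs{F_m}\le C\lambda_{n-1}^2t_n(D+qR\lambda_n)+C\lambda_n^{3/2}.
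\]
Integrating \eqref{Geq}, and using $\lambda_{n-1}t_n=R/\Lambda$, we obtain
\[
D\le C(R/\Lambda)^2(D+qR\lambda_n)+CR\lambda_n^{1/2}.
\]
For large $\Lambda$ this implies $D\le q\lambda_n$, which proves \eqref{signal}.

\step{Step 6: Each ring tips the next.}
Let $c_0=c_1/16$.

\begin{prop}\label{tipping}
If $\Lambda$ is sufficiently large and $y=\pm1$, then
\[
\pm\Gamma_n(t)\ge c_0\lambda_n\qquad\text{for }t_n\le t\le t_{n-1}\text{ and }n_0\le n\le N .
\]
\end{prop}
\begin{proof}
Since $\cF$ is odd, \eqref{ode}, \eqref{errors} and \eqref{signal} keep their form when all signs are reversed. So we may take $y=1$. We must show that $p\ge c_0$ on $[R,R\Lambda]$. We first give two sufficient conditions for this.

\smallskip
(A) \emph{It suffices that $x(\tau_1)\ge0$ and $p(\tau_1)\ge2c_0$ for some $\tau_1\le R$.}

After $\tau_1$, as long as $p\ge c_0$, \eqref{errors} gives $\dot x\ge\kappa c_0-CR/\Lambda>0$. Hence $x\ge0$ and $\dot p\ge-q^2$. Since $q^2R\Lambda<c_0$, the bound $p\ge c_0$ persists up to $R\Lambda$.

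\smallskip
(B) \emph{It suffices that $x(\tau_2)=1$ and $p(\tau_2)\ge-c_0$ for some $\tau_2\le R-1$.}

By (A) we may assume $p(\tau_2)<2c_0$. As long as $\abs p\le2c_0$ and $\tau\le\tau_2+1$, we have $\abs{\dot x}\le\frac12$. Hence $\frac12\le x\le\frac32$ and $\dot p\ge c_1/2-q^2\ge4c_0$. So $p$ reaches $2c_0$ within one unit of time, and (A) applies.

\smallskip
We now use downward induction on $n$. For $n=N$, condition (B) holds with $\tau_2=0$.

Let $n<N$, so that $x(0)=p(0)=0$, and assume the proposition for $n+1$. Put
\[
\tau_0=R/\Lambda,\qquad\nu=c_0q\Lambda/60 .
\]
On $[0,\tau_0]$, \eqref{signal} and \eqref{crude} give $\abs\xi\le CqR\Lambda$. Gronwall's inequality applied to \eqref{ode} then gives
\[
\abs{x(\tau_0)}+\abs{p(\tau_0)}\le CqR^2\le C\Lambda^{-1/2}\nu .
\]
On $[\tau_0,R]$, the induction hypothesis, \eqref{signal} and Lemma \ref{matrix} give
\[
\xi\ge\frac{c_0q\Lambda}{16\pi}-Cq\ge\nu .
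\]

Set $\hat p=p+\nu/\kappa$. Then $\hat p(\tau_0)\ge6\nu$, and $\dot x\ge\kappa\hat p$ on $[\tau_0,R]$. As long as $\hat p>0$, the function $x$ increases, so $x\ge-C\Lambda^{-1/2}\nu$ and $\dot p\ge-C\Lambda^{-1/2}\nu$. Over a time $R$, the function $\hat p$ therefore loses at most $C\Lambda^{-1/4}\nu$. It follows that
\[
\hat p\ge5\nu\quad\text{on }[\tau_0,R].
\]
In particular $p\ge-\nu/\kappa\ge-c_0$ on $[\tau_0,R]$, and $x\ge0$ on $[1,R]$.

If $x$ reaches $1$ during $[\tau_0,R-1]$, then (B) applies. Otherwise $0\le x<1$ on $[1,R-1]$. With $c_2=\min(c_1,1/(8\pi))$, we have on that interval
\[
\frac{\dd}{\dd\tau}(x+\hat p)\ge\kappa\hat p+c_1x-q^2\ge c_2(x+\hat p).
\]
So at $\tau=R-1$ we have $x+\hat p\ge5\nu e^{c_2(R-2)}$. Since $R=\Lambda^{1/4}$ and $\nu$ is a fixed multiple of $\Lambda^{-11}$, this exceeds $3$ for large $\Lambda$. Then $p(R-1)\ge1$, and (A) applies.
\end{proof}

This fixes $\Lambda$, and with it the surface $M$.

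\step{Step 7: Passing to the limit.}
Let $\alpha\in[-c_0,c_0]$. By Theorem \ref{main} c) on $M_N$, the number $\Gamma_{n_0}(t_{n_0})$ depends continuously on $y$. By Proposition \ref{tipping} and the intermediate value theorem, we can choose $y$, depending on $N$ and $\alpha$, so that $u^N=u^{N,y}$ satisfies
\begin{equation}\label{label}
(u^N(t_{n_0}),X_{n_0})=\alpha\lambda_{n_0}.
\end{equation}

Every compact subset of $M$ can be identified with a subset of $M_N$ for large $N$, and on it $u^N(0)=u_0$. Let $v$ be smooth, compactly supported and divergence free on $M$. By \eqref{test} and \eqref{global}, the functions $(u^N(t),v)$ are bounded and uniformly Lipschitz in $t$. By Lemma \ref{dense}, a countable set of such fields $v$ is dense in $\cV$. Pass to a subsequence along which $(u^N(t),v)$ converges uniformly on $[0,1]$ for each $v$ in this set.

Fix $t$. By \eqref{global}, the sequence $u^N(t)$ is weakly precompact in $H^1_{loc}(M)$, and every limit point lies in $\cV$. An element of $\cV$ is determined by its $L^2$ products with a dense subset of $\cV$. So there is only one limit point, which we call $u(t)$. Thus for every $t$,
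\[
u^N(t)\to u(t)\quad\text{weakly in }H^1_{loc}\text{ and strongly in }L^2_{loc}.
\]
The bounds \eqref{global} and \eqref{L4} pass to $u$. By dominated convergence in time, \eqref{weakform} holds for all $t\in[0,1]$ and all smooth compactly supported divergence free $v$.

For every $v\in\cV$ we have
\[
\int_M\abs{\omega\,u\wedge v}\,\dd A\le\norm\omega_4\norm u_4\norm v_2\le C\norm v_2 .
\]
So Lemma \ref{dense} extends \eqref{weakform} to all $v\in\cV$, and $\partial_tu\in L^\infty(0,1;\cV')$. Hence $u$ is a weak solution with data $u_0$. By \eqref{lions} and $b(u,u,u)=0$, it satisfies a) and b) of Theorem \ref{main}.

Finally, $X_{n_0}$ has compact support, so \eqref{label} gives $(u(t_{n_0}),X_{n_0})=\alpha\lambda_{n_0}$. Different values of $\alpha$ therefore give different solutions. This proves Theorem \ref{nonunique}. \qed

\appendix
\section{Computations in coordinates}\label{coords}
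We prove Lemma \ref{collar}. In the frame $e_1=h^{1/2}\partial_s$, $e_2=h^{-1/2}\partial_\theta$, the connection is
\[
\nabla_{e_1}e_1=\nabla_{e_1}e_2=0,\qquad\nabla_{e_2}e_1=sh^{-1/2}e_2,\qquad\nabla_{e_2}e_2=-sh^{-1/2}e_1 .
\]
Consequently
\[
\dv u=\partial_s(h^{1/2}u_1)+h^{-1/2}\partial_\theta u_2,\qquad\omega=\partial_s(h^{1/2}u_2)-h^{-1/2}\partial_\theta u_1 .
\]
Averaging in $\theta$ gives $\partial_s\Phi=0$ and $\partial_sL=\int\omega\,\dd\theta$. Next,
\[
\norm u_{L^2(\cC)}^2\ge\int_{-1}^1\frac{\Phi^2+L^2}h\,\dd s,\qquad\int_\cC\ip{u,\partial_s}\,\dd A=\Phi\int_{-1}^1\frac{\dd s}h .
\]
Since $h\le2$ and $\int_{-1}^1h^{-1}\dd s=2\ell^{-1}\arctan(1/\ell)$, we obtain \eqref{c0} and \eqref{c1}.

\subsection{The oscillating part}
With $U=u_1+iu_2$ we have
\[
\abs{\nabla u}^2=h\abs{\partial_sU}^2+h^{-1}\abs{\partial_\theta U+isU}^2 .
\]
For integers $j\ne0$ and $\abs s\le1$ we have $\abs{2\pi j+s}\ge\pi\abs j$. Expanding in a Fourier series in $\theta$, we see that $\tilde U=\tilde u_1+i\tilde u_2$ satisfies
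\begin{equation}\label{poincare}
\int_\cC\big(h\abs{\partial_s\tilde U}^2+h^{-1}\abs{\partial_\theta\tilde U}^2+h^{-1}\abs{\tilde U}^2\big)\dd A\le C\norm{\nabla u}_{L^2(\cC)}^2 .
\end{equation}
We also have the one-dimensional bounds
\[
\sup_\theta\abs{\tilde U}^2\le\int\abs{\partial_\theta\tilde U}^2\dd\theta,\qquad\sup_s\abs{\tilde U}^2\le\int_{-1}^1\big(\abs{\tilde U}^2+2\abs{\tilde U}\abs{\partial_s\tilde U}\big)\dd s .
\]
Together with \eqref{poincare} they give
\[
\int_\cC\frac{\abs{\tilde U}^4}h\,\dd A\le\int_{-1}^1\sup_\theta\abs{\tilde U}^2\frac{\dd s}h\cdot\int\sup_s\abs{\tilde U}^2\dd\theta\le C\norm{\nabla u}_{L^2(\cC)}^4 .
\]
Since $\Theta^2\le h^2\int\abs{\tilde u}^4\dd\theta$, this proves \eqref{c3}.

\subsection{The two test fields}
The field $\partial_s=h^{-1/2}e_1$ has zero divergence and zero curl, and
\[
\nabla_{e_1}\partial_s=-\frac sh\,e_1,\qquad\nabla_{e_2}\partial_s=\frac sh\,e_2 .
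\]
This gives the stated bound on $\partial_s$, and
\[
\int_\cC\ip{\nabla_u\partial_s,u}\,\dd A=\int_{-1}^1\frac{s(L^2-\Phi^2)}{h^2}\,\dd s+\int_\cC\frac sh\,(\tilde u_2^2-\tilde u_1^2)\,\dd A .
\]
The term with $\Phi^2$ vanishes because its integrand is odd. The last integral is bounded by \eqref{poincare}. This proves \eqref{c2}.

Finally let $v=\zeta(s)\partial_\theta$ with $\zeta\in C_c^\infty(-1,1)$. Since $\partial_\theta$ is a Killing field,
\[
\dv v=0,\qquad\curl v=(h\zeta)',\qquad\ip{\nabla_uv,u}=\zeta'h\,u_1u_2 .
\]
So the weak form \eqref{test} of the equation reads
\[
\int\big(\zeta\,\partial_tL+(h\zeta)'\partial_sL+2\zeta L\big)\dd s=\int\zeta'\,(\Phi L+\Theta)\,\dd s,
\]
which is \eqref{Leq}. \qed

\begin{thebibliography}{99}

\bibitem{ABC} D.~Albritton, E.~Bru\'e and M.~Colombo. Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. \emph{Ann. of Math. (2)}, 196:415--455, 2022.

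\bibitem{Buser} P.~Buser. \emph{Geometry and spectra of compact Riemann surfaces}. Birkh\"auser, Boston, 1992.

\bibitem{CC10} C.~H. Chan and M.~Czubak. Non-uniqueness of the Leray-Hopf solutions in the hyperbolic setting. \emph{Dyn. Partial Differ. Equ.}, 10:43--77, 2013.

\bibitem{CC13} C.~H. Chan and M.~Czubak. Remarks on the weak formulation of the Navier-Stokes equations on the 2D hyperbolic space. arXiv:1309.3496, 2013.

\bibitem{CP} M.~Coiculescu and S.~Palasek. Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data. \emph{Invent. Math.}

\bibitem{EM} D.~G. Ebin and J.~Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math. (2)}, 92:102--163, 1970.

\bibitem{FK} N.~Filonov and P.~Khodunov. Non-uniqueness of Leray-Hopf solutions for a dyadic model. arXiv:2004.01074, 2020.

\bibitem{Green} L.~W. Green. Auf Wiedersehensfl\"achen. \emph{Ann. of Math. (2)}, 78:289--299, 1963.

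\bibitem{GGK} C.~Grotta-Ragazzo, B.~Gustafsson and J.~Koiller. On the interplay between vortices and harmonic flows: Hodge decomposition of Euler's equations in 2d. arXiv:2309.12582, 2023.

\bibitem{Hey} J.~G. Heywood. On uniqueness questions in the theory of viscous flow. \emph{Acta Math.}, 136:61--102, 1976.

\bibitem{HWY} T.~Hou, Y.~Wang and C.~Yang. Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation. arXiv:2509.25116, 2025.

\bibitem{Ilin} A.~A. Il'in. Navier-Stokes and Euler equations on two-dimensional closed manifolds. \emph{Mat. Sb.}, 181:521--539, 1990.

\bibitem{KM} B.~Khesin and G.~Misio\l ek. The Euler and Navier-Stokes equations on the hyperbolic plane. arXiv:1205.5322, 2012.

\bibitem{Lad} O.~A. Ladyzhenskaya. \emph{The mathematical theory of viscous incompressible flow}. Second edition, Gordon and Breach, New York, 1969.

\bibitem{Pal} S.~Palasek. Non-uniqueness in the Leray-Hopf class for a dyadic Navier-Stokes model. arXiv:2407.06179, 2024.

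\bibitem{Pie} V.~Pierfelice. The incompressible Navier-Stokes equations on non-compact manifolds. arXiv:1406.1644, 2014.

\bibitem{Taylor} M.~E. Taylor. \emph{Partial differential equations III. Nonlinear equations}. Second edition, Springer, New York, 2011.

\bibitem{Temam} R.~Temam. \emph{Navier-Stokes equations. Theory and numerical analysis}. Third edition, North-Holland, Amsterdam, 1984.

\bibitem{Top} P.~Topping. The optimal constant in Wente's $L^\infty$ estimate. \emph{Comment. Math. Helv.}, 72:316--328, 1997.

\bibitem{WB} Z.-W. Wang and S.~L. Braunstein. Resolving the viscosity operator ambiguity on Riemannian manifolds via a kinematic selection principle. arXiv:2605.17502, 2026.

\end{thebibliography}
\end{document}
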